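\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{instance}{Instance}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Greedy Plan Construction for the Workflow Satisfiability Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Workflow Satisfiability Problem (WSP)} asks for an assignment of $k$ tasks to authorized users that meets a given set of constraints. Cohen, Crampton, Gagarin, Gutin and Jones proved that WSP with user-independent constraints can be solved in time $O^*(2^{k\log k})$, and that time $O^*(2^{o(k\log k)})$ would contradict the Exponential Time Hypothesis. Their algorithm is a dynamic program. The simplest later proof known to us relies on bipartite matching.

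We show that neither technique is needed. List the users in any order. For each ordered partition of the tasks, give each block in turn to the next user who is authorized for it. One exchange of two users shows that, if there is a solution, then one of these at most $k^k$ assignments is a solution. We also prove the lower bound directly from 3SAT, shorten the analysis of the generic algorithm of Cohen et al., and extend the exchange argument to equivalence relation constraints.
\end{abstract}

\section{Introduction}

\subsection{The Workflow Satisfiability Problem}

An organization that distributes the tasks of a process among its staff has two kinds of rules to respect. Authorization lists say who may perform each task. Constraints relate several tasks: for example, whoever requests a payment must not also approve it. The \emph{Workflow Satisfiability Problem (WSP)} is to find an assignment that respects all the rules, or to report that there is none.

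Wang and Li~\cite{WaLi} proposed the number $k$ of tasks as a parameter. They showed that WSP is W[1]-hard in general, but fixed-parameter tractable for separation-of-duty and binding-of-duty constraints. Crampton et al.~\cite{CrGuYe} extended the positive result to regular constraints. Cohen et al.~\cite{Cohen} then introduced the larger class of \emph{user-independent} constraints, which are those unaffected by renaming the users. Their main result is that WSP with such constraints, and arbitrary authorization lists, can be solved in time $O^*(2^{k\log k})$, but not in time $O^*(2^{o(k\log k)})$ unless the Exponential Time Hypothesis (ETH) fails \cite[Theorems 2 and 3]{Cohen}.\footnote{The ETH is taken here, as in \cite{Cohen}, to be the statement that 3SAT on $N$ variables has no $O^*(2^{o(N)})$ algorithm \cite{ImPaZa}. A recent preprint \cite{MIT} treats the ETH as refuted. We have not examined that claim. We state the lower bound as an explicit implication, whose proof does not depend on the status of the ETH.} We give a simpler proof of this result.

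Throughout, $O^*$ hides polynomial factors and logarithms are to base 2, so that $2^{k\log k}=k^k$.

\subsection{Relation to Earlier Proofs}

Cohen et al.\ derive the upper bound from a generic dynamic program, using plan-indistinguishability relations, encodings, representative sets and an estimate for the Bell number $B_k$. Karapetyan et al.~\cite{KaGaGu} found a shorter proof, presented concisely in \cite{KaGu}, which enumerates the partitions of the task set. It has three ingredients:
\begin{enumerate}
\item whether an assignment meets the constraints depends only on the partition it induces;
\item authorized assignments with a given partition correspond to matchings in a bipartite graph;
\item a maximum matching can be found in polynomial time, by the theory of augmenting paths.
\end{enumerate}

Our proof uses none of the three. The bound $k^k$ is large enough to pay for guessing the \emph{order} of the blocks along with the blocks, and once the order is known, the users can be chosen greedily in one pass. The proof applies the definition of user-independence to a single transposition and appeals to no other result. The gain is in simplicity, not speed: the finer bounds $O^*(3^kB_k)$ of \cite{Cohen} and $O^*(B_k)$ of \cite{KaGaGu} improve on $k^k$ in the lower-order terms of the exponent.

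The tools themselves are familiar. Our pass through the users is the standard greedy test for a subsequence. Running a greedy procedure under every ordering is folklore in graph coloring, and to our recollection it underlies the result of Fellows et al.~\cite{Fellows} for all-different constraints. It also resembles the description of Pareto-optimal matchings by serial dictatorship~\cite{AbSo}. Ordered partitions are a standard search space for temporal constraints~\cite{JoLa17}. What we have not found in the literature is the observation that these tools suffice for all user-independent constraints with arbitrary lists.

For the lower bound, Cohen et al.\ invoke a theorem of Lokshtanov et al.~\cite{LoMaSa} on \textsc{$k\times k$ Independent Set}. Gutin and Wahlstr\"om~\cite{GuWa} obtained a sharper bound under the Strong ETH by a two-stage reduction from satisfiability, and Jonsson and Lagerkvist~\cite{JoLa20} proved a related bound for equality constraints. Our reduction is a one-stage version of that of \cite{GuWa}. The grouping of variables comes from there, and the use of tasks to stand for users comes from \cite{Cohen}.

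\subsection{Outline of the Paper}

Section~\ref{sec:background} gives the definitions, and Section~\ref{sec:sweeps} contains the whole proof of the main result. The remaining sections deal with the other algorithmic results of \cite{Cohen}. Section~\ref{sec:generic} gives a short analysis of their generic algorithm under weaker hypotheses. Section~\ref{sec:unions} applies the exchange argument to a union of constraint languages. Section~\ref{sec:conclusion} concludes.

\section{Background}\label{sec:background}

Write $[i]=\{1,\dots,i\}$. An instance $(S,U,A,C)$ of WSP has a set $S$ of $k\ge1$ \emph{tasks}, a set $U$ of $n\ge1$ \emph{users}, a list $A(s)\subseteq U$ for each task $s$, and a set $C$ of $m$ \emph{constraints}. A constraint $(L,\Theta)$ consists of a \emph{scope} $L\subseteq S$ and a set $\Theta$ of permitted functions $L\to U$. Our algorithms number the users, so that $U=[n]$. A user is \emph{authorized for} a set $T$ of tasks if that user lies in $A(s)$ for every $s\in T$.

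A \emph{plan} is a function $\pi:T\to U$ with $T\subseteq S$, and it is \emph{complete} if $T=S$. It is \emph{authorized} if $\pi(s)\in A(s)$ for all $s\in T$, \emph{eligible} if $\pi|_L\in\Theta$ for all $(L,\Theta)\in C$ with $L\subseteq T$, and \emph{valid} if it is both. A \emph{solution} is a valid complete plan. Solving WSP means returning a solution if there is one, and \textsc{null} otherwise.

\begin{instance}\label{inst}
Let $S=\{a,b,c\}$ and $U=[4]$, with $A(a)=\{1,2,4\}$, $A(b)=\{1,3,4\}$ and $A(c)=\{1\}$. The constraints are $\pi(a)=\pi(b)$ and $\pi(b)\ne\pi(c)$.
\end{instance}

\subsection{WSP Constraints}

As in \cite{Cohen}, checking a plan against a constraint is assumed to take time polynomial in $n$, $k$ and $m$. We consider two types of constraint.

\paragraph{User-independent constraints:} These are the constraints $(L,\Theta)$ such that $\psi\circ\theta\in\Theta$ for every $\theta\in\Theta$ and every permutation $\psi$ of $U$. Both constraints of Instance~\ref{inst} are of this type. No symmetry is required of the lists.

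\paragraph{Equivalence relation constraints:} Here the instance comes with an equivalence relation $\sim$ on $U$. The constraint $(s,t,\sim)$ demands that $\pi(s)\sim\pi(t)$, and $(s,t,\nsim)$ demands the opposite.

\section{A Greedy Algorithm for WSP}\label{sec:sweeps}

\subsection{Sweeps}

An \emph{ordered partition} of a set is a sequence of non-empty, pairwise disjoint \emph{blocks} whose union is that set.

\begin{definition}\label{def:sweep}
The \emph{sweep} of an ordered partition $(T_1,\dots,T_p)$ of a set of tasks is the following plan. Put $v_0=0$. For $j=1,\dots,p$, assign all of $T_j$ to the least user $v_j>v_{j-1}$ who is authorized for $T_j$. If at some point there is no such user, the sweep \emph{fails}.
\end{definition}

\begin{example}
In Instance~\ref{inst}, the sweep of $(\{a,b\},\{c\})$ gives $a$ and $b$ to user $1$ and then fails. The sweep of $(\{c\},\{a\},\{b\})$ selects users $1,2,3$ and is not eligible. The sweep of $(\{c\},\{a,b\})$ selects users $1,4$ and is a solution.
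\end{example}

\begin{lemma}\label{lem:sweep}
If all constraints are user-independent and a solution exists, then the sweep of some ordered partition of $S$ is a solution.
\end{lemma}

\begin{proof}
Choose a solution $\pi$ that minimizes $\sum_{s\in S}\pi(s)$. Let $u_1<\dots<u_p$ be the users to whom it gives tasks, and put $u_0=0$ and $T_j=\pi^{-1}(u_j)$.

Suppose that some user $v$ with $u_{j-1}<v<u_j$ is authorized for $T_j$. As $v$ has no tasks, transposing $v$ and $u_j$ simply hands $T_j$ to $v$. The new plan is authorized, it is eligible by user-independence, and it has a smaller sum. This is a contradiction.

So each $u_j$ is the least user above $u_{j-1}$ who is authorized for $T_j$. That is, $\pi$ is the sweep of $(T_1,\dots,T_p)$.
\end{proof}

\subsection{The Algorithm and its Optimality}

\begin{algorithm}[ht]
\ForEach{function $f:S\to[k]$}{
 Compute the sweep of $(f^{-1}(1),\dots,f^{-1}(k))$, omitting the empty sets\;
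 \lIf{the sweep succeeds and is eligible}{\Return it}
}
\Return \textsc{null}\;
\caption{Greedy algorithm for WSP with user-independent constraints}\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:ui}
WSP with user-independent constraints can be solved in time $O^*(2^{k\log k})$ and polynomial space.
\end{theorem}

\begin{proof}
Sweeps are authorized, so any plan returned by Algorithm~\ref{alg} is a solution. The algorithm tries every ordered partition of $S$, so by Lemma~\ref{lem:sweep} it finds a solution if there is one. It makes at most $k^k$ iterations, each in polynomial time, and keeps only $f$ between them.
\end{proof}

\begin{remark}
The exchange in Lemma~\ref{lem:sweep} leaves every comparison between two values $\pi(s)$ and $\pi(t)$ unchanged. Hence Theorem~\ref{thm:ui} holds, with the same proof, for all constraints that depend only on these comparisons, such as seniority rules among linearly ranked users.
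\end{remark}

We turn to the lower bound.

\begin{theorem}\label{thm:lb}
If WSP with user-independent constraints can be solved in time $O^*(2^{o(k\log k)})$, then 3SAT on $N$ variables can be solved in time $O^*(2^{o(N)})$, that is, the ETH fails.
\end{theorem}

\begin{proof}
Take a formula on $N$ variables. Let $b$ be the least positive integer with $b2^b\ge N$, so that $b2^b\le4N$. After adding unused variables, we may name the variables $x_{i,j}$, for $i\in[2^b]$ and $j\in[b]$.

The users are the strings in $\{0,1\}^b$. There is a task $s_i$ for each $i\in[2^b]$ and a task $t_z$ for each $z\in\{0,1\}^b$. Every user is authorized for every task. A complete plan $\pi$ defines a truth assignment by the rule
\[
x_{i,j}\text{ is true}\iff \pi(s_i)=\pi(t_z)\text{ for some $z$ whose $j$th bit is $1$}.
\]
For each clause, add a constraint, with all tasks in its scope, requiring that this assignment satisfy the clause. These constraints can be checked in polynomial time. They are user-independent, since permuting the users does not affect which tasks share a user.

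Every truth assignment is defined by some plan: put $\pi(t_z)=z$, and let $\pi(s_i)$ be the string of values of $x_{i,1},\dots,x_{i,b}$. So the instance has a solution exactly when the formula is satisfiable. The construction takes polynomial time, and $k=2^{b+1}$ gives $k\log k\le4b2^b\le16N$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:lb} remains true if each set $\Theta$ must be listed explicitly. Put $A(t_z)=\{z\}$, so that in an authorized plan $x_{i,j}$ is the $j$th bit of $\pi(s_i)$. A clause now depends on three tasks $s_g,s_h,s_i$, not necessarily distinct. Replace its constraint by the user-independent constraints
\[
\pi(s_g)\ne\pi(t_u)\ \vee\ \pi(s_h)\ne\pi(t_v)\ \vee\ \pi(s_i)\ne\pi(t_z),
\]
one for each triple $(u,v,z)$ of values of these tasks that falsifies the clause. There are at most $n^3$ of them per clause, each with $|\Theta|\le n^6$. This is the form of constraint used in \cite{GuWa}.
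\end{remark}

\section{The Generic Algorithm}\label{sec:generic}

The generic algorithm of \cite{Cohen} is no longer needed for Theorem~\ref{thm:ui}, but it applies to other constraints too. The algorithm in this section is theirs. We shorten its analysis by the usual device of showing only that \emph{some} solution survives each round.

\subsection{Encodings and the Algorithm}

\begin{definition}\label{def:enc}
An \emph{encoding of diversity at most $w$} gives, for each $i\in[n]$ and $T\subseteq S$, a \emph{pattern} to every valid plan $T\to[i]$, so that for each fixed $i$ and $T$:
\begin{enumerate}
\item at most $w$ patterns occur;
\item patterns can be computed, and compared in some linear order, in polynomial time;
\item if $\sigma$ and $\sigma'$ have the same pattern, then for every $\tau:S\setminus T\to U\setminus[i]$, the plan $\sigma\cup\tau$ is eligible exactly when $\sigma'\cup\tau$ is.
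\end{enumerate}
\end{definition}

Theorem 1 of \cite{Cohen} gives time $O^*(3^kw\log w)$, assuming an encoded plan-indistinguishability relation of diversity $w$ for a given ordering of the users. By definition, that assumption includes the three conditions above. It also requires equivalent plans to stay equivalent when extended, which we do not need.

\begin{theorem}\label{thm:generic}
Given an encoding of diversity at most $w$, WSP can be solved in time $O^*(3^kw)$.
\end{theorem}

\begin{proof}
Let $P_0$ contain just the empty plan. In round $i=1,\dots,n$, extend each plan of $P_{i-1}$ in all ways by giving user $i$ a possibly empty set of unassigned tasks. Among the valid results, keep one for each combination of domain and pattern, and call this set $P_i$. Finally, return a complete plan from $P_n$, or \textsc{null} if there is none. Any plan returned is a solution.

For a complete plan $\pi$, let $\pi_i$ be its restriction to $\pi^{-1}([i])$. Suppose a solution exists. We claim that for each $i$ some solution $\pi$ has $\pi_i\in P_i$. This is clear for $i=0$. If $\pi$ is a solution with $\pi_{i-1}\in P_{i-1}$, then round $i$ generates the valid plan $\pi_i$, so $P_i$ contains a plan $\sigma$ with the same domain and pattern. By Condition 3, replacing $\pi_i$ by $\sigma$ within $\pi$ gives a solution $\pi'$, and $\pi'_i=\sigma\in P_i$. This proves the claim, and so $P_n$ contains a solution.

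Each round generates at most $\sum_{T\subseteq S}w2^{k-|T|}=3^kw$ plans, and duplicates are removed by sorting. We may assume $w\le n^k$, so the sorting factor $\log(3^kw)$ is polynomial.
\end{proof}

\subsection{Application to User-Independent and Equivalence Relation Constraints}

The patterns below are those of \cite{Cohen}. Recall that $B_k$ is the number of partitions of a $k$-element set.

\begin{corollary}
WSP can be solved in time $O^*(3^kB_k)$ if all constraints are user-independent, and in time $O^*(6^k)$ if all are equivalence relation constraints.
\end{corollary}

\begin{proof}
In the first case, let the pattern of $\sigma:T\to[i]$ be the set of pairs $(s,t)$ with $\sigma(s)=\sigma(t)$, so that we may take $w=B_k$. Two plans $\sigma,\sigma'$ with the same pattern differ by a permutation of $[i]$. Extended by the identity, this permutation takes $\sigma\cup\tau$ to $\sigma'\cup\tau$, which gives Condition 3.

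In the second case, number the users so that each class of $\sim$ is an interval. Let the pattern of $\sigma$ be $\{s\in T:\sigma(s)\sim i\}$, so that we may take $w=2^k$. Constraints within $T$ hold because $\sigma$ is valid, and those within $S\setminus T$ depend only on $\tau$. For $s\in T$ and $t\notin T$ we have $\sigma(s)\le i<\tau(t)$, so these two users are equivalent exactly when both are equivalent to $i$. This gives Condition 3.

In both cases the patterns can be written and compared as bit strings, so Theorem~\ref{thm:generic} applies.
\end{proof}

\section{Unions of Constraint Languages}\label{sec:unions}

Cohen et al.\ combine two constraint languages by pairing their patterns, which multiplies the diversities. Their application of this \cite[Theorem 6]{Cohen} was later generalized using two levels of matchings~\cite{CI}. Sweeps give a direct proof of it.

\begin{theorem}
If every constraint is user-independent or an equivalence relation constraint, then WSP can be solved in time $O^*(2^{k\log k+k})$ and polynomial space.
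\end{theorem}

\begin{proof}
Number the users so that each class of $\sim$ is an interval. A sweep \emph{in a class} is defined as in Definition~\ref{def:sweep}, using only the users of that class.

Try every ordered partition of $S$, and every way of cutting its sequence of blocks into non-empty consecutive runs $R_1,\dots,R_q$. This takes at most $k^k2^k$ trials. In each trial, assign $R_1,\dots,R_q$ in turn, sweeping each run in the first class that comes after all classes used so far and in which its sweep succeeds. If every run is assigned and the result is eligible, return it. If no trial succeeds, return \textsc{null}. Each trial takes polynomial time.

Suppose a solution exists. We show that a solution $\pi$ of minimum sum is produced by some trial. Take its ordered partition as in Lemma~\ref{lem:sweep}, cut it wherever the class of the user changes, and let $V_h$ be the class that performs $R_h$. An exchange of two users in the same class preserves both types of constraint. So the argument of Lemma~\ref{lem:sweep} shows that $\pi$ assigns $R_h$ by its sweep in $V_h$.

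Suppose that the sweep of $R_h$ also succeeds in a class $V$ that comes before $V_h$ and, if $h>1$, after $V_{h-1}$. Reassign $R_h$ by that sweep. Since $\pi$ uses nobody in $V$, this amounts to applying disjoint transpositions of users, so the user-independent constraints still hold. The tasks of $R_h$ still have a class to themselves, so the equivalence relation constraints hold too. We obtain a solution with a smaller sum, a contradiction. Hence the trial selects $V_1,\dots,V_q$ and produces $\pi$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

WSP with user-independent constraints is fixed-parameter tractable for an elementary reason: a solution of minimum sum is determined by the order in which its tasks appear along the list of users. This yields at most $k^k$ candidate plans, computed from the authorization lists alone. The same candidates serve for every set of user-independent constraints. We make no claim about practical performance, for which the backtracking methods of \cite{KaGaGu,KaPaGuGa} were designed.

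\end{document}
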